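# Static Black Holes, Quasilocal Energy and Capacitance without Spherical Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

For spherically symmetric static black holes with $g_{tt}g_{rr}=-1$, Balart and Peña showed that the dominant energy condition bounds the gravitational field energy at the horizon by the Komar charge. Their result reads $M\ge r_h-\kappa r_h^2$. We prove a stronger inequality that needs no spatial symmetry. If the horizon is connected, the exterior is simply connected, the energy density is non-negative and the energy-momentum tensor has non-positive trace, then $M\ge C-\kappa C^2$, where $C$ is the electrostatic capacitance of the horizon. Equality holds only for Reissner-Nordström. The null energy condition gives $C\ge\sqrt{A/4\pi}$, and we deduce the tightened Penrose inequality conjectured by Khodabakhshi, Lü and Yang, including its extremal case. For any number of degenerate horizons we obtain $M\ge C$, which all Majumdar-Papapetrou solutions saturate. An example shows that the dominant energy condition alone is not sufficient.

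## 1 Introduction

Bose and Dadhich [1] related two energies of a static spherical black hole: the gravitational field energy, built from the Brown-York quasilocal energy [2], and the Komar charge of the horizon. These are equal for the Schwarzschild and Reissner-Nordström (RN) solutions, but not for the regular black holes of nonlinear electrodynamics [3]. Balart and Peña [4] found that, when $g_{tt}g_{rr}=-1$, the dominant energy condition fixes the sign of the difference. In terms of the mass $M$, the surface gravity $\kappa$ and the horizon area $A$, their inequality is

$$M\ \ge\ r_h-\kappa r_h^2,\qquad r_h=\sqrt{A/4\pi}. \tag{1}$$

Khodabakhshi, Lü and Yang [5] later proposed (1) as a tightening of the Penrose inequality. They proved it for all spherically symmetric static black holes that obey the null and trace energy conditions. They conjectured that it holds without symmetry for horizons of spherical topology, and they asked whether RN is the only case of equality. The recent account in Ref. [6] still reports only the spherical proof. For $\kappa=0$ the conjecture gives $M\ge r_h$, twice the Penrose bound.

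Here we prove the conjecture and settle the case of equality. Both follow from an inequality in which $r_h$ is replaced by the capacitance of the horizon. This inequality does not require the null energy condition, and it improves on (1) already in spherical symmetry.

Two earlier ideas are essential. One is the monotonicity formula of Agostiniani, Mazzieri and Oronzio for harmonic functions [7] (see also [8, 9]), which we extend to the electrostatic potential of a static spacetime. The other is the weighted isoperimetric inequality of Borghini and Fogagnolo [10].

Sections 2 and 3 give the definitions and the energy conditions. Section 4 presents examples. The theorems are stated and proved in Sec. 5, and Sec. 6 collects the conclusions. We set $G=c=1$.

## 2 Quasilocal Energy and Capacitance for Static Metrics

For a spherical metric, the Brown-York energy inside the sphere of area radius $r$ is $E(r)=r(1-g_{rr}^{-1/2})$. Thus $E(r_h)-E(\infty)=r_h-M$. The Komar charge of the horizon is $M_H=\kappa A/4\pi$, so (1) says that $E(r_h)-E(\infty)\le M_H$.

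We consider the general static line element

$$ds^2=-N^2dt^2+h ,$$

where $(\Sigma,h)$ is a connected smooth Riemannian three-manifold and $N>0$ is smooth. The symbols $\nabla$, $\Delta$, $\mathrm{Ric}$ and $R$ refer to $h$. A surface with unit normal $\nu$ has second fundamental form $\mathrm{II}$, mean curvature $H=\operatorname{div}\nu$ and Gauss curvature $K$.

Outside a compact set, $\Sigma$ consists of one asymptotically flat end and a horizon region. In the flat end, for some $0<\sigma<1$,

$$h_{ij}=\Big(1+\frac{2M}{r}\Big)\delta_{ij}+O_3(r^{-1-\sigma}),\qquad N=1-\frac Mr+O_3(r^{-1-\sigma}), \tag{2}$$

where the subscript counts the derivatives with the corresponding decay.

The horizon region is $(-\infty,0]\times\mathcal H$, with $\mathcal H$ a closed surface, and there $h=N^2dx^2+\gamma_x$. We write $S_x=\{x\}\times\mathcal H$, $U_x=(-\infty,x)\times\mathcal H$ and $\Sigma_x=\Sigma\setminus U_x$. We require that $\int_{U_0}N\,dV<\infty$ and that, uniformly on $S_x$ as $x\to-\infty$,

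$$N\to0,\qquad \gamma_x\to\gamma,\qquad H\to0,\qquad \partial_\nu N\to\kappa . \tag{3}$$

Here $\nu=N^{-1}\partial_x$, the constant $\kappa$ may depend on the component of $\mathcal H$, and $A$ is the total area of the metric $\gamma$. The optical metric $h/N^2$ is then complete.

These conditions hold at any smooth Killing horizon with compact sections, degenerate or not. To see this, use Gaussian null coordinates,

$$ds^2=-N^2dv^2+2\,dv\,(d\lambda+\lambda\beta)+\gamma ,\qquad N^2=2\kappa\lambda+O(\lambda^2),$$

where $\beta$ and $\gamma$ are a one-form and a metric on $\mathcal H$ depending smoothly on $\lambda\ge0$. The function $x=v-t$ satisfies $dx=(d\lambda+\lambda\beta)/N^2$ and tends to $-\infty$ at the horizon. Then $h=N^2dx^2+\gamma$, $\nu=N\partial_\lambda$ and $N\,dV=d\lambda\,dA$, which gives the requirements above. If $\kappa=0$, then $|\nabla\lambda|=O(\lambda)$, so $h$ itself is complete in the horizon region.

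For a positive function $n$ on $\Sigma_x$ with a positive limit at infinity, define

$$\operatorname{cap}_x(n)=\frac1{4\pi}\min\Big\{\int_{\Sigma_x}\frac{|\nabla W|^2}{n}\,dV:\ W=1\text{ on }S_x,\ W\to0\text{ at infinity}\Big\}.$$

The minimizer solves $\operatorname{div}(n^{-1}\nabla W)=0$. On each of its regular level sets,

$$\int\frac{|\nabla W|}{n}\,dA=4\pi\operatorname{cap}_x(n). \tag{4}$$

For $n=N$ this is Maxwell's equation for a static test field. The quantity $\operatorname{cap}_x(N)$ decreases as $x\to-\infty$, and its limit

$$C=\lim_{x\to-\infty}\operatorname{cap}_x(N)$$

is the **capacitance** of the horizon, that is, its test charge per unit potential. It depends only on the metric, and no Maxwell field has to be present.

## 3 Energy Conditions

Let $\rho$ be the energy density and $p_i$ the principal pressures. We use the following conditions:

- null (NEC): $\rho+p_i\ge0$;
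- dominant (DEC): $\rho\ge|p_i|$;
- trace (TEC): $\rho\ge p_1+p_2+p_3$.

Adding the three NEC inequalities to the TEC gives $\rho\ge0$. The static Einstein equations give

$$R=16\pi\rho,\qquad R-\frac{2\Delta N}{N}=8\pi\Big(\rho-\sum_i p_i\Big). \tag{5}$$

We use the NEC through the Raychaudhuri equation. Move a surface along its normal optical geodesics, that is, with normal speed $N$. Let $\ell$ be optical length and $J$ the ratio of the area element of $h$ to its initial value. Put $d\lambda=N^2d\ell$ and $\theta=H/N$. Then $d\log J/d\lambda=\theta$ and

$$N^2\frac{d\theta}{d\lambda}=-|\mathrm{II}|^2-8\pi(\rho+p_\nu),$$

where $p_\nu$ is the pressure along $\nu$. Under the NEC we have $d\theta/d\lambda\le-\theta^2/2$, so $\sqrt J$ is concave in $\lambda$. Up to the first focal point,

$$0\le\sqrt J\le1+\tfrac12\theta_0\lambda ,\qquad N\,dV=J\,d\lambda\,dA_0, \tag{6}$$

where the subscript $0$ refers to the initial surface.

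## 4 Mass and Capacitance of Charged Black Holes

(i) Take a spherical metric with $g_{tt}g_{rr}=-1$, as in Ref. [4]. The potential is $W=r_h/r$, so $C=r_h$. Since $p_r=-\rho$, the DEC is equivalent in this class to the NEC together with the TEC. For RN,

$$C-\kappa C^2=r_h-\sqrt{M^2-Q^2}=M .$$

(ii) The extremal STU black hole with pairwise equal charges obeys the NEC and the TEC [5]. Its metric is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+(r+q_1)(r+q_2)\,d\Omega^2,\qquad f=\frac{r^2}{(r+q_1)(r+q_2)} .$$

Here $C^{-1}=\int_0^\infty dr/[(r+q_1)(r+q_2)]$, so

$$r_h=\sqrt{q_1q_2},\qquad C=\frac{q_1-q_2}{\log(q_1/q_2)},\qquad M=\frac{q_1+q_2}{2}.$$

Thus $r_h\le C\le M$ is the ordering of the geometric, logarithmic and arithmetic means. The ratio $C/r_h$ is unbounded as $q_2\to0$.

(iii) The Majumdar-Papapetrou solutions have $h=N^{-2}\delta$ and $N^{-1}=1+\sum_i m_i/|y-y_i|$. The potential is $W=1-N$. Therefore $C=M=\sum_i m_i$, whereas $r_h=(\sum_i m_i^2)^{1/2}$.

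(iv) The DEC does not imply (1) once $g_{tt}g_{rr}$ is allowed to vary. Consider

$$ds^2=-e^{2\Phi}dt^2+\frac{dr^2}{1-2m(r)/r}+r^2d\Omega^2$$

with

$$\rho=\frac{Z(r)}{8\pi r^4}+\mu,\qquad p_r=-\frac{Z(r)}{8\pi r^4},\qquad p_\perp=\frac{Z(r)}{8\pi r^4}+\omega\mu .$$

Here $\frac12<\omega\le1$ is constant, and $\mu(r)\ge0$ is a nonzero smooth function supported in $[r_1,r_2]$. The field equations are

$$m'=4\pi r^2\rho,\qquad r\Phi'=\frac{m+4\pi r^3p_r}{r-2m},\qquad Z'=-8\pi r^3\mu\,(2\omega-r\Phi').$$

They imply

$$\Big(m+\frac Z{2r}\Big)'=4\pi r^2\mu\,(1-2\omega+r\Phi'). \tag{7}$$

For $r<r_1$ take extremal RN, where $Z=r_h^2$, $m+Z/2r=r_h$ and $r\Phi'=r_h/(r-r_h)$. Choose $r_1>r_h$ with $r_h/(r_1-r_h)<2\omega-1$.

For small $\mu$, continuous dependence gives a solution with $Z>0$, $2m<r$ and $r\Phi'<2\omega-1$ on $[r_1,r_2]$. It continues to infinity as RN with no further horizon, and (7) shows that its mass satisfies $M<r_h$. This smooth black hole has $\kappa=0$ and obeys the DEC, yet it violates (1).

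The extension to general spherical metrics suggested at the end of Ref. [4] therefore needs another hypothesis. The example works precisely for $\omega>\frac12$, which is where the TEC fails.

## 5 Analysis

All statements concern the spacetimes of Sec. 2.

**Theorem 1.** *Suppose that $\mathcal H$ is connected, that $\Sigma$ is simply connected, and that $\rho\ge0$ and the TEC hold. Then*

$$M\ge c-\kappa c^2\qquad\text{for every }0<c\le C. \tag{8}$$

*Equality holds if and only if the spacetime is an RN exterior with $|Q|\le M$ and $c=C$.*

**Theorem 2.** *If the NEC holds, then $\Sigma$ is simply connected and $C\ge r_h$.*

Taking $c=r_h$ in (8) gives the conjecture of Ref. [5].

**Corollary.** *If $\mathcal H$ is connected and the NEC and TEC hold, then*

$$M+\frac{\kappa A}{4\pi}\ge\sqrt{\frac A{4\pi}},$$

*with equality exactly for the RN exteriors with $|Q|\le M$.*

**Theorem 3.** *Suppose that $h$ is complete, as it is when all components of a smooth horizon are degenerate. If $\rho\ge0$ and the TEC hold, then $M\ge C$. The number of components and the topology are arbitrary.*

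### 5.1 A monotone quantity

In this subsection $\mathcal H$ is connected and $\Sigma$ is simply connected. Fix $x$, and let $n>0$ be a smooth function on $\Sigma_x$ with

$$n=1-\frac{m_n}{r}+O_3(r^{-1-\sigma}),\qquad \mathcal R:=R-\frac{2\Delta n}{n}\ge0 .$$

Let $W$ be the minimizer for $c_n=\operatorname{cap}_x(n)$. Put $w=|\nabla W|$ and $b=\nabla\log n$. Where $w>0$, put $\nu=-\nabla W/w$, and denote by $b_\nu$ and $b^T$ the parts of $b$ normal and tangent to the level sets. Define

$$\mathcal P=\tfrac12|\mathring{\mathrm{II}}|^2+\tfrac34\Big(H-\frac{2w}W\Big)^2+|\nabla^T\log w|^2-b^T\!\cdot\nabla^T\log w+|b^T|^2 , \tag{9}$$

where $\mathring{\mathrm{II}}$ is the trace-free part of $\mathrm{II}$. The last three terms form a positive definite quadratic form, so $\mathcal P\ge0$.

**Proposition 4.** *With $k=\max_{S_x}(nH+\partial_\nu n)$,*

$$2M-m_n-c_n+kc_n^2\ \ge\ \frac{c_n}{4\pi}\,\mathcal I,\qquad \mathcal I:=\int_{\{w>0\}}\frac w{W^2}\Big(\frac{\mathcal R}2+\mathcal P\Big)dV\ge0 . \tag{10}$$

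*Proof. Step 1: a divergence identity.* The equation for $W$ reads $\Delta W=-wb_\nu$, or equivalently

$$\partial_\nu w=w(b_\nu-H). \tag{11}$$

We have $|\mathrm{Hess}\,W|^2-|\nabla w|^2=w^2|\mathrm{II}|^2+|\nabla^Tw|^2$. Bochner's formula then gives, where $w>0$,

$$\operatorname{div}(\nabla w-wb_\nu\nu)=w\big[\,|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)+|\nabla^T\log w|^2-Hb_\nu\big].$$

From (11) we also obtain

$$\operatorname{div}(wb)=w\Big[\frac{\Delta n}n-|b^T|^2+b^T\!\cdot\nabla^T\log w-Hb_\nu\Big],\qquad \operatorname{div}(w^2\nu)=w^2(2b_\nu-H).$$

The Gauss equation is

$$|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)=\tfrac12R-K+\tfrac12|\mathring{\mathrm{II}}|^2+\tfrac34H^2 .$$

Consider the vector field

$$X=\frac{\nabla w-wb_\nu\nu-wb}{W^2}+\frac{w^2\nu}{W^3}.$$

Using the formulas above and $\nabla W=-w\nu$, we find

$$X\cdot\nu=\frac{w^2}{W^3}-\frac{w(H+b_\nu)}{W^2},\qquad \operatorname{div}X=\frac w{W^2}\Big(\frac{\mathcal R}2+\mathcal P-K\Big). \tag{12}$$

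All the terms containing $b_\nu$ cancel in the divergence. For a regular value $\tau$ of $W$, set

$$F(\tau)=\frac{4\pi}\tau+\int_{\{W=\tau\}}X\cdot\nu\,dA .$$

For $n=1$ this is the function of Ref. [7]. The value $\tau=1$ is regular by Hopf's lemma.

*Step 2: regular level sets are connected.* By the maximum principle, every component of $\{W>\tau\}$ meets $S_x$, and every component of $\{W<\tau\}$ is unbounded. Both sets are therefore connected. If $\{W=\tau\}$ had two components, there would be a closed curve crossing one of them transversally exactly once. This is impossible in a simply connected manifold. Hence $\int K\,dA\le4\pi$ on each regular level set.

*Step 3: critical points.* We use a cutoff, as in Ref. [7]. On the compact set $\{\tau\le W\le1\}$, away from the critical points,

$$\operatorname{div}X\ge-\text{const},\qquad X\cdot\nabla w\ge \frac{|\nabla w|^2}{W^2}-\text{const}\cdot w|\nabla w|\ge-\text{const}\cdot w^2 .$$

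For the first bound, eliminate $K$ from (12) with the Gauss equation. The only terms in the bracket that are neither bounded nor non-negative then occur in $|\mathrm{II}|^2-3Hw/W$, which is bounded below.

Let $\eta$ be smooth and non-decreasing, zero near $0$, and equal to $1$ on $[1,\infty)$. Apply the divergence theorem to $\eta(w/\delta)X$. The term containing $\eta'$ is at least $-\text{const}\cdot\delta$. Letting $\delta\to0$ and using Fatou's lemma, we get

$$\int_{\{W=\tau\}}X\cdot\nu\,dA-\int_{S_x}X\cdot\nu\,dA\ \ge\ \int_{\{W>\tau,\ w>0\}}\operatorname{div}X\,dV .$$

The coarea formula, Sard's theorem and Step 2 now give

$$F(\tau)-F(1)\ge\int_{\{W>\tau,\ w>0\}}\frac w{W^2}\Big(\frac{\mathcal R}2+\mathcal P\Big)dV. \tag{13}$$

*Step 4: the end values.* On $S_x$, Eq. (4) gives

$$F(1)=4\pi+\int w^2\,dA-\int(nH+\partial_\nu n)\frac wn\,dA\ \ge\ 4\pi(1-kc_n).$$

At infinity, $n^{-1}\sqrt{\det h}\,h^{ij}=\big(1+(M+m_n)/r\big)\delta^{ij}+O_3(r^{-1-\sigma})$. A translation of the coordinates preserves (2) and removes the dipole term of $W$. The standard elliptic expansion is then

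$$W=\frac{c_n}r-\frac{c_n(M+m_n)}{2r^2}+O_2(r^{-2-\sigma}).$$

For small $\tau$, the level set is a radial graph over a coordinate sphere of radius $r\sim c_n/\tau$. Its height and the first two angular derivatives of the height are $O(r^{-\sigma})$. Its area is $4\pi r^2\big(1+2M/r+O(r^{-1-\sigma})\big)$, and on it

$$H=\frac2r-\frac{4M}{r^2}+O(r^{-2-\sigma}),\qquad \frac w\tau-\frac H2=O(r^{-2}),\qquad b_\nu=\frac{m_n}{r^2}+O(r^{-2-\sigma}).$$

Completing a square in $F$ gives

$$F(\tau)=\frac1{4\tau}\Big(16\pi-\int H^2dA\Big)+\frac1\tau\int\Big(\frac w\tau-\frac H2\Big)^2dA-\frac1{\tau^2}\int wb_\nu\,dA. \tag{14}$$

As $\tau\to0$, the three terms tend to $8\pi M/c_n$, $0$ and $-4\pi m_n/c_n$. Inserting both end values in (13) proves (10). ∎

The first and third terms of (14) correspond to twice the Hawking mass minus the Komar mass, the combination proposed in Ref. [5].

### 5.2 Proof of Theorem 1

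The choice $n=N$ in (10) yields (8) only for $c=C$. That is not enough for the Corollary, since $c-\kappa c^2$ is not monotone in $c$. To reach the smaller values we shift the lapse, taking

$$n=\frac{N+a}{1+a},\qquad a\ge0 .$$

By (5),

$$(N+a)\,\mathcal R=N\Big(R-\frac{2\Delta N}N\Big)+aR\ge0 .$$

Moreover, $m_n=M/(1+a)$ and $c_n=(1+a)\operatorname{cap}_x(N+a)$.

Fix $c\in(0,C]$. The function $a\mapsto\operatorname{cap}_x(N+a)$ is continuous on $[0,\infty)$, because $N$ has a positive lower bound on $\Sigma_x$. It is at least $C$ at $a=0$, and it is at most $\operatorname{cap}_0(1)/a$. Hence it takes the value $c$ at some $a_x\le\operatorname{cap}_0(1)/c$. For this choice, (10) becomes

$$\frac{1+2a_x}{(1+a_x)^2}\,M-c+\kappa_xc^2\ \ge\ \frac c{4\pi}\,\mathcal I_x\ge0,\qquad \kappa_x=\max_{S_x}\big[(N+a_x)H+\partial_\nu N\big]. \tag{15}$$

Let $x\to-\infty$ along a sequence on which $a_x$ converges to some $a$. By (3), $\kappa_x\to\kappa$. Therefore

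$$\Big(1-\frac{a^2}{(1+a)^2}\Big)M\ge c-\kappa c^2. \tag{16}$$

Taking $c$ small shows that $M>0$, and then (16) implies (8).

Suppose now that equality holds in (8). Then (16) forces $a=0$, and (15) forces $\mathcal I_x\to0$. The potentials $W_x$ lie between $0$ and $1$. By interior elliptic estimates, a subsequence converges smoothly on compact subsets of $\Sigma$ to a solution of $\operatorname{div}(N^{-1}\nabla W)=0$.

The limit has flux $4\pi c$, so it is not constant, and it is positive by the strong maximum principle. It tends to zero at infinity, since a multiple of $r^{-1/2}$ is a common upper barrier for all the $W_x$. The integrands in $\mathcal I_x$ are non-negative and converge locally uniformly on $\{w>0\}$. On that set, with $n=N$, we conclude that

$$\mathcal R=0,\qquad \nabla^Tw=0,\qquad\nabla^TN=0,\qquad \mathring{\mathrm{II}}=0,\qquad H=\frac{2w}W .$$

Together with (11), these equations show that $w/(NW^2)$ is locally constant on $\{w>0\}$. So $w$ cannot tend to zero at a boundary point of a component of this set. It follows that $w=NW^2/c'$ on all of $\Sigma$, with a constant $c'>0$.

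Put $s=c'/W$. Then $|\nabla s|=N$, and the level sets of $s$ are umbilic with $H=2N/s$. Near infinity they are spheres on which $N$ is constant, so

$$h=\frac{ds^2}{N(s)^2}+s^2\gamma_*,\qquad 0=s^2\mathcal R=2K_{\gamma_*}-\frac{d^2}{ds^2}(s^2N^2),$$

for a fixed metric $\gamma_*$. Thus $K_{\gamma_*}$ is constant, and it equals $1$ because $N\to1$. Hence $N^2=1-2M/s+Z/s^2$ for a constant $Z$. Since $8\pi\rho=Z/s^4$, we may write $Z=Q^2$.

This foliation continues inward as long as $N(s)>0$, because $N$ tends to zero in the horizon region. As $s\ge c'$ on $\Sigma$, the function $N(s)^2$ must have a positive root, so $|Q|\le M$. The leaves outside the largest root form an open and closed subset of $\Sigma$. The spacetime is therefore the RN exterior.

For RN we have $C=r_h$ and $2\kappa C\le1$, so $c-\kappa c^2$ is strictly increasing on $(0,C]$. By example (i), equality holds exactly at $c=C$. ∎

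### 5.3 Proof of Theorem 2

Simple connectivity is a case of topological censorship [11], and (6) gives a short proof. If $\Sigma$ were not simply connected, its universal cover would contain two copies of the flat end. Take a large coordinate sphere in one copy, and join it by shortest optical geodesics to points tending to infinity in the other. These geodesics leave the sphere inward, so $\theta_0\le-\delta<0$, and they have no interior focal points. By (6) they have $\lambda\le2/\delta$. But $\lambda$ tends to infinity, since $N\to1$. This is a contradiction.

For the capacitance we need an isoperimetric inequality. Call $\Omega\subset\Sigma$ *admissible* if it has finite perimeter $|\partial\Omega|$, contains some $U_x$, and is bounded in the flat end.

**Lemma 5.** *Under the NEC, every admissible set satisfies*

$$|\partial\Omega|^{3/2}\ge A^{3/2}+6\sqrt\pi\int_\Omega N\,dV. \tag{17}$$

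For non-degenerate horizons this is due to Borghini and Fogagnolo [10]. We give a version of their minimization and comparison argument that also covers degenerate horizons.

*Proof.* Suppose that $\Omega_0$ violates (17). Then there are $0<\alpha<6\sqrt\pi$ and $\epsilon>0$ with

$$|\partial\Omega_0|^{3/2}-\alpha\int_{\Omega_0}N\,dV<A^{3/2}-\epsilon .$$

Let $B_L$ be the part of $\Sigma$ inside the coordinate sphere $r=L$. Take $L$ so large that $\Omega_0\subset B_{L-1}$ and all coordinate spheres with $r\ge L$ have $H>0$. Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $B_{L-1}$ and to $0$ outside $B_L$. Define

$$\Psi(\Omega)=|\partial\Omega|^{3/2}-\alpha\int_\Omega\chi N\,dV .$$

The boundary of an admissible subset of $U_x$ projects onto $\mathcal H$. By (3), its area is at least $A-o(1)$ as $x\to-\infty$. Also $\int_{U_x}N\,dV\to0$. We can therefore fix $x_1$ such that $U_{x_1}\subset\Omega_0$ and $\Psi\ge A^{3/2}-\epsilon$ on all admissible subsets of $U_{x_1}$. Let $D$ be the optical diameter of the compact set $\overline{B_L}\setminus U_{x_1}$, and fix $x_2<x_1-D$.

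Minimize $\Psi$ over the sets with $U_{x_2}\subset\Omega\subset B_{L+1}$. A minimizer $\Omega$ exists by compactness and lower semicontinuity of the perimeter. It lies in $\overline{B_L}$, since otherwise mean convexity shows that intersecting it with $B_L$ lowers $\Psi$.

Away from $S_{x_2}$, the set $\Omega$ minimizes perimeter up to an error bounded by a constant times the volume change. In three dimensions its boundary is therefore smooth there [12]. The first variation gives

$$0\le\frac HN\le\theta_*:=\frac{2\alpha}{3|\partial\Omega|^{1/2}},\qquad\text{and so}\qquad \theta_*^2\,|\partial\Omega|=\frac{4\alpha^2}9<16\pi . \tag{18}$$

Since $\Psi(\Omega)<A^{3/2}-\epsilon$, the set $\Omega$ is not contained in $U_{x_1}$. Writing $d$ for optical distance, every point $z$ outside $\overline{B_L}$ then satisfies

$$d(z,\Omega)\le d(z,S_{x_1})+D<d(z,S_{x_2}).$$

So a shortest optical geodesic from $\Omega$ to $z$ starts normally on the smooth part of $\partial\Omega$, and (6) applies with $\theta_0\le\theta_*$.

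If $z\in B_{L'}$ and $L'\to\infty$, this geodesic has optical length at most $(1+o(1))L'$. For each $\delta>0$ it spends a bounded optical length in the compact set $\{N^2\ge1+\delta\}$. Hence also $\lambda\le(1+o(1))L'$. The area formula and (6) give

$$\int_{B_{L'}\setminus B_L}N\,dV\le|\partial\Omega|\int_0^{(1+o(1))L'}\Big(1+\frac{\theta_*\lambda}2\Big)^2d\lambda .$$

Dividing by $L'^3$ and taking the limit gives $4\pi/3\le\theta_*^2|\partial\Omega|/12$, which contradicts (18). ∎

We finish with a symmetrization in the manner of Pólya and Szegő. Let $W$ be the minimizer for $\operatorname{cap}_x(N)$. For $0<\tau<1$ put $\Omega_\tau=U_x\cup\{W>\tau\}$, and define $s(\tau)\ge r_h$ by

$$\frac{4\pi}3\big(s^3-r_h^3\big)=\int_{\Omega_\tau}N\,dV .$$

At a regular value, Lemma 5 says that $|\partial\Omega_\tau|\ge4\pi s^2$. The coarea formula gives $\int_{\partial\Omega_\tau}(N/w)\,dA=-4\pi s^2s'$. By the Cauchy-Schwarz inequality and (4),

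$$(4\pi s^2)^2\le\int_{\partial\Omega_\tau}\frac wN\,dA\int_{\partial\Omega_\tau}\frac Nw\,dA=4\pi\operatorname{cap}_x(N)\,(-4\pi s^2s').$$

Thus $(1/s)'\ge1/\operatorname{cap}_x(N)$ almost everywhere. The function $1/s$ is non-decreasing and takes values in $(0,1/r_h]$. Integrating over $(0,1)$ gives $\operatorname{cap}_x(N)\ge r_h$, and hence $C\ge r_h$. ∎

### 5.4 Proof of Theorem 3

With several horizons the level sets are disconnected, so we use a conformal deformation instead. We rely on the positive mass theorem with arbitrary ends [13]: a complete three-manifold with $R\ge0$ has non-negative mass in each asymptotically flat end, whatever its other ends are.

Let $u_x$ solve $8\Delta u_x=Ru_x$ on $\Sigma_x$, with $u_x=0$ on $S_x$ and $u_x\to1$ at infinity. Then

$$u_x=1-\frac{\mathcal E_x}{2r}+O_2(r^{-1-\sigma}),\qquad 16\pi\mathcal E_x=\int_{\Sigma_x}\big(8|\nabla u_x|^2+Ru_x^2\big)dV .$$

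As $x\to-\infty$, the functions $u_x$ increase to a solution $u$ on $\Sigma$. Since $R$ is integrable in the flat end, $\mathcal E_x$ converges to the corresponding coefficient $\mathcal E$ of $u$.

For $0<\epsilon<1$, put $u_\epsilon=\epsilon+(1-\epsilon)u$ (compare Ref. [14]). The metric $u_\epsilon^4h$ is complete. Its scalar curvature is $\epsilon Ru_\epsilon^{-5}\ge0$ and its mass is $M-(1-\epsilon)\mathcal E$. Letting $\epsilon\to0$, we obtain $M\ge\mathcal E$.

On the other hand, insert $R\ge2\Delta N/N$ in the integral for $\mathcal E_x$ and integrate by parts. With $b=\nabla\log N$,

$$\begin{aligned}16\pi\mathcal E_x&\ge8\pi M+\int_{\Sigma_x}\big(8|\nabla u_x|^2-4u_x\,b\cdot\nabla u_x+2u_x^2|b|^2\big)dV\\&=8\pi M+\int_{\Sigma_x}\Big(\frac2N\big|\nabla(\sqrt N\,u_x)\big|^2+6\big|\nabla u_x-\tfrac12u_xb\big|^2\Big)dV .\end{aligned}$$

The function $1-\sqrt N\,u_x$ is a competitor for $\operatorname{cap}_x(N)$, so the last integral is at least $8\pi C$. Therefore $2M\ge2\mathcal E\ge M+C$. ∎

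Table 1 compares these results with the earlier ones.

| Static black holes | Conditions | Result | Source |
|---|---|---|---|
| spherical, $g_{tt}g_{rr}=-1$ | DEC | (1) | Ref. [4] |
| spherical | NEC, TEC | (1) | Ref. [5] |
| spherical | DEC | (1) can fail | Example (iv) |
| connected horizon, simply connected exterior | $\rho\ge0$, TEC | $M\ge C-\kappa C^2$ | Theorem 1 |
| connected horizon | NEC, TEC | (1), equality only for RN | Corollary |
| any number of degenerate horizons | NEC, TEC | $M\ge C\ge r_h$ | Theorems 2, 3 |

Table 1: Mass bounds according to the energy conditions. The last three rows assume no spatial symmetry.

## 6 Discussions and Conclusions

The inequality between field energy and Komar charge splits into two statements that use different energy conditions. For a connected horizon:

(a) $\rho\ge0$ and TEC, with a simply connected exterior $\ \Rightarrow\ M\ge c-\kappa c^2$ for all $0<c\le C$.

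(b) NEC $\ \Rightarrow\ $ the exterior is simply connected and $C\ge\sqrt{A/4\pi}$.

For the metrics studied by Balart and Peña, $C=r_h$ and the DEC coincides with the NEC plus the TEC. Their inequality is then the case $c=C$ of (a).

Because (a) holds on a whole interval, that interval cannot extend past the smaller root of $\kappa c^2-c+M$ when the roots are real and distinct. Under the NEC and TEC, a black hole with connected horizon and $4\kappa M<1$ therefore satisfies

$$\sqrt{\frac A{4\pi}}\ \le\ C\ \le\ \frac{2M}{1+\sqrt{1-4\kappa M}} .$$

The right-hand side is the horizon radius of the RN solution with the same $M$ and $\kappa$. In this range, RN is the unique maximizer of both the entropy and the capacitance at given mass and temperature.

Three questions remain open. We have not treated several non-degenerate horizons. We have not classified the cases of equality in Theorem 3, which include all Majumdar-Papapetrou solutions. Finally, as in Ref. [5], we have measured a distorted horizon by its area radius. This agrees with the Brown-York energy for a round horizon, and we make no claim about the Brown-York energy of a distorted one.
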